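\documentclass[letterpaper,10pt]{article}
\usepackage[textwidth=135mm,textheight=205mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\ent}{ent}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Asymptotics of the minimal growth rates of Torelli groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\I_g$ be the Torelli group of a closed surface of genus $g$, and let $\ent(\I_g)$ be the logarithm of the infimum of its exponential growth rates over all finite generating sets. We show that $\ent(\I_g)=2\log g+O(\log\log g)$. This solves the Torelli case of a problem of Farb. The lower bound holds for every finitely generated subgroup whose image under the Johnson homomorphism has finite index. For the upper bound we construct a generating set of $\I_g$ in which each element commutes with all but $O(g^2\log^2 g)$ of the others, although the number of generators is necessarily at least of order $g^3$.
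\end{abstract}

\section{Introduction}

Throughout, $S=S_g$ is a closed oriented surface of genus $g\ge3$ and $\Mod(S)$ is its mapping class group. The \textit{Torelli group} $\I_g$ is the kernel of the action of $\Mod(S)$ on $H=H_1(S;\Z)$. Johnson proved that $\I_g$ is finitely generated \cite{Joh83a}, and he constructed a surjection $\tau:\I_g\to(\wedge^3H)/H$, now called the \textit{Johnson homomorphism} \cite{Joh80}.

For a group $\Gamma$ with a finite generating set $A$, let $B_A(n)$ be the set of elements of word length at most $n$. The \textit{growth rate} of $(\Gamma,A)$ and the \textit{entropy} of $\Gamma$ are
$$\omega(\Gamma,A)=\lim_{n\to\infty}|B_A(n)|^{1/n},\qquad \ent(\Gamma)=\inf_A\ \log\omega(\Gamma,A).$$
Thus $\ent(\Gamma)>0$ means that $\Gamma$ has uniform exponential growth.

Anderson, Aramayona and Shackleton \cite{AAS07} showed that $\ent(\Mod(S_g))>0$. Farb \cite{Far06} observed that $\ent(\I_g)>0$, by applying the theorem of Eskin, Mozes and Oh \cite{EMO05} to the Magnus representation. In the same article he posed the problem of computing the asymptotics of these two entropies as $g\to\infty$. Mangahas \cite{Man10} later bounded from below the entropy of all finitely generated subgroups of $\Mod(S)$ that are not virtually abelian. For many subgroups, Kerr \cite{Ker} obtained bounds that improve with the size of the generating set. The constants in these results depend on the surface, and they do not determine the behavior in large genus.

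In the other direction, one always has $\omega(\Gamma,A)\le2|A|-1$. Putman \cite{Put12} found a generating set of $\I_g$ with at most $57\binom g3$ elements, so that
$$\ent(\I_g)\le3\log g+O(1).$$
Since the image of $\tau$ has rank $\binom{2g}3-2g$, the coefficient $3$ cannot be lowered by using fewer generators.

In this paper we solve Farb's problem for the Torelli group. The correct coefficient turns out to be $2$.

\begin{theorem}\label{thm:main}
There is a constant $C$ such that for all $g\ge3$,
$$2\log g-\log\log g-C\ \le\ \ent(\I_g)\ \le\ 2\log g+2\log\log g+C.$$
In particular, $\ent(\I_g)/\log g\to2$ as $g\to\infty$.
\end{theorem}

We do not determine the term of order $\log\log g$, and we do not treat the part of the problem that concerns $\Mod(S_g)$.

The lower bound holds for a larger class of groups, which includes all finite index subgroups of $\I_g$.

\begin{theorem}\label{thm:lower}
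There is a universal constant $c>0$ with the following property. If $\Gamma\le\I_g$ is generated by a finite set $A$ and $\tau(\Gamma)$ has finite index in $(\wedge^3H)/H$, then
$$\omega(\Gamma,A)\ge\frac{c\,g^2}{\log g}.$$
\end{theorem}

We prove this by inserting a loxodromic element between blocks of generators, as Arzhantseva--Lysenok \cite{AL06} and Fujiwara--Sela \cite{FS23} do in hyperbolic groups. As in \cite{Man10}, the resulting words are distinguished by subsurface projections. The exponent $2$ comes from a balance between two estimates. Suppose that a short word is pseudo-Anosov on a subsurface $Y$ with $|\chi(Y)|=k$. By the method of Baik and Shin \cite{BS20}, a power of order $k$ moves a definite distance in the curve graph of $Y$. On the other hand, the Johnson homomorphism provides about $kg^2$ generators that are independent modulo the elements supported outside $Y$. The ratio of these two numbers does not depend on $k$.

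For the upper bound we use commutation relations, as Rafi and Tao \cite{RT16} do for the Lickorish generators of $\Mod(S)$. This requires a new generating set.

\begin{theorem}\label{thm:sparse}
There is a constant $C$ such that for all $g\ge3$, the group $\I_g$ has a generating set with at most $Cg^3$ elements, each of which commutes with all but at most $Cg^2\log^2g$ of the others.
\end{theorem}

Putman's generators come from a cyclic arrangement of the handles. We instead build $S$ along a graph of bounded degree and logarithmic diameter. The main point is a generation theorem (Proposition~\ref{prop:gen}) that allows an arbitrary decomposition of the surface into bands.

The exponent $2$ in Theorem~\ref{thm:sparse} is optimal, and Theorem~\ref{thm:main} extends to the Torelli group $\I_{g,1}$ of a surface with one boundary component.

\begin{corollary}\label{cor}
\begin{enumerate}
\item[(1)] Every finite generating set of $\I_g$ has an element that fails to commute with at least $cg^2/\log g$ of the others, where $c>0$ is universal.
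\item[(2)] We have $\ent(\I_{g,1})=2\log g+O(\log\log g)$.
\end{enumerate}
\end{corollary}

\section{Background for Theorems~\ref{thm:lower} and \ref{thm:sparse}}

We collect here the known results that will be used. The letters $c$ and $C$, and the constants implied by $O(\cdot)$, are positive and universal, and may change from line to line. We refer to \cite{FM12} for Birman exact sequences and pushing maps.

\subsection{The Torelli group}

For a compact subsurface $Z\subset S$, let $\Mod(S,Z)$ be the group of mapping classes supported on $Z$, and put $\I(S,Z)=\I_g\cap\Mod(S,Z)$. If $Z$ has genus $0<h<g$ and connected boundary, then $\I(S,Z)\cong\I_{h,1}$.

\begin{enumerate}
\item[(T1)] (Ivanov \cite{Iva92}) Every $f\in\I_g$ is pure. Hence either $f$ is a multitwist, or it has a \textit{pseudo-Anosov component}. The latter is a connected essential subsurface $Y$, possibly equal to $S$, such that $f$ preserves $Y$ and each component of $\partial Y$, and $f|_Y$ is pseudo-Anosov. The centralizer of $f|_Y$ in $\Mod(Y)$ is virtually cyclic. In $\Mod(Y)$ we treat boundary components as punctures.

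\item[(T2)] (Johnson \cite{Joh80,Joh83a,Joh85}) For $h\ge2$ there is a surjection $\tau:\I_{h,1}\to\wedge^3\Z^{2h}$. It is equivariant under the mapping class group and natural for inclusions of surfaces with connected boundary. For $h\ge3$, the group $\I_{h,1}$ is finitely generated and $\ker\tau$ is generated by twists about separating curves.

\item[(T3)] (Johnson \cite{Joh83b}) Represent $f\in\I_g$ by a homeomorphism fixing a point. Every class in $H^1(S;\Q)$ extends uniquely to a class on the mapping torus that vanishes on the circle through this point. The triple cup product of these extensions is an element of $\wedge^3H\otimes\Q$ representing $\tau(f)$, up to a universal sign.

\item[(T4)] (Putman \cite[proof of Theorem B]{Put12}) If $g\ge4$ and the curves $\alpha,\beta$ intersect once, then $\I_g$ is generated by the stabilizers $(\I_g)_\alpha$ and $(\I_g)_\beta$.
\end{enumerate}

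\subsection{Curve graphs}

For an essential connected subsurface $Y$ other than a pair of pants, let $\C(Y)$ be its curve graph, $\pi_Y$ the subsurface projection, and $d_Y$ the distance between projections \cite{MM00}. We write $\ell_Y(f)=\lim_n d(o,f^no)/n$ for the asymptotic translation length on $\C(Y)$. If $Y$ is an annulus with core $e$, we write $d_e$ for $d_Y$. If a multitwist $f$ twists nontrivially about $e$ and a curve $\gamma$ crosses $e$, then $d_e(\gamma,f^n\gamma)\ge|n|-O(1)$. Two subsurfaces \textit{overlap} if the boundary of each has nonempty projection to the other.

\begin{enumerate}
\item[(C1)] (\cite{MM99,HPW15}) The graphs $\C(Y)$ are hyperbolic with a universal constant.

\item[(C2)] (Behrstock \cite{Beh06}; the universal constant is due to Leininger, see \cite{Man10,Man13}) There is a universal $B$ such that if $Y,Y'$ overlap and a multicurve $\mu$ projects to both, then
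$\min\{d_Y(\mu,\partial Y'),\,d_{Y'}(\mu,\partial Y)\}\le B$.

\item[(C3)] (Webb's effective form \cite{Web15} of Bowditch's acylindricity theorem) For every $r$ there are $R$ and $K$, depending only on $r$, with the following property. If $Y$ is not an annulus and $a,b\in\C(Y)$ are at distance at least $R$, then at most $K^{|\chi(Y)|}$ elements of $\Mod(Y)$ move both $a$ and $b$ by at most $r$.

\item[(C4)] (Gadre--Tsai \cite{GT11}, in the form used by Baik--Shin \cite{BS20}) Let $f\in\Mod(Y)$ be pseudo-Anosov. Consider the Markov partition whose rectangles correspond to the real branches of its Bestvina--Handel train track \cite{BH95}. If the transition matrix has a positive diagonal entry, then $\ell_Y(f)\ge c/|\chi(Y)|$.
\end{enumerate}

For the one-holed torus and the four-holed sphere, $\C(Y)$ is the Farey graph, where (C1), (C3) and the conclusion of (C4) are classical.

\section{Proof of Theorem~\ref{thm:lower}}

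Growth rates are at least $1$, so we may assume $g\ge5$. Let $\Gamma$ and $A$ be as in the theorem. We start with four lemmas.

\begin{lem}\label{lem:short}
Some $f\in\Gamma$ of word length $O(1)$ has a pseudo-Anosov component $Y$. It satisfies $\ell_Y(f)\ge c/|\chi(Y)|$.
\end{lem}

\begin{proof}
By (T1), for the first claim we may assume that $A$ consists of multitwists. The rank of $\tau(\Gamma)$ exceeds $3g-3$, so there are $f_1,f_2\in A$ with twisting curves $c_1,c_2$ that cross. We show that $f=f_1^nf_2^n$ is not a multitwist if $n$ is a large universal constant.

Put $\gamma_{2t}=f^tc_1$ and $\gamma_{2t-1}=f^tc_2$. Then $\gamma_{-2},\gamma_{-1},\gamma_0,\gamma_1$ are $f_2^{-n}c_1,c_2,c_1,f_1^nc_2$. Hence consecutive curves cross, and $d_{\gamma_t}(\gamma_{t-1},\gamma_{t+1})\ge n-O(1)$ for all $t$. Induction on $s-t$, using (C2), shows that for $s>t$ the curve $\gamma_s$ crosses $\gamma_t$ and $d_{\gamma_t}(\gamma_s,\gamma_{t+1})\le B$. The symmetric statement holds for $s<t$. Therefore
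$$d_{c_1}(f^{-t}c_1,f^tc_1)\ge n-O(1)\qquad(t\ge1).$$
If $f$ were a multitwist, one of its twisting curves $e$ would cross $c_1$. For large $t$ we would have $d_e(c_1,f^{\pm t}c_1)>B$, and hence $d_{c_1}(e,f^{\pm t}c_1)\le B$. This contradicts the displayed inequality.

For the second claim we follow \cite{BS20}. The kernel of $H_1(Y)\to H$ is spanned by boundary classes, which $f$ fixes. So $f$ acts unipotently on $H_1(Y)$, and the Lefschetz number of $f|_Y$ is $\chi(Y)<0$. An interior fixed point whose prongs are rotated has index $1$, and a boundary circle whose prongs are rotated contributes $0$. Thus there is a fixed point or a puncture all of whose prongs are fixed. A rectangle containing the germ of a quadrant at this point has interior meeting its own image. Now (C4) applies.
\end{proof}

We fix $f$ and $Y$, and put $k=|\chi(Y)|$.

\begin{lem}\label{lem:overlap}
For every $x\in\I_g$, either $xY$ is isotopic to $Y$, or $Y$ and $xY$ overlap.
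\end{lem}

\begin{proof}
Homeomorphic essential subsurfaces cannot be properly nested, so it suffices to show that $Y$ and $xY$ cannot be disjoint. Suppose that they are. Take a pair of pants $P\subset Y$ with essential boundary curves, oriented so that $P$ lies on their left.

Assume first that a boundary curve $a$ of $P$ separates $S$. The left sides of the disjoint curves $a$ and $xa$ carry the same nonzero symplectic subgroup of $H$, and so do the right sides. Hence one left side contains the other, and their difference is an annulus. This annulus lies on the left of one of the two curves, so it contains $P$ or $xP$. This is impossible.

So the three boundary curves are nonseparating. Let $a,b$ be two of them. The homologous curves $a$ and $xa$ cut $S$ into a piece $U$ on the left of $a$ and a piece $U'$ on the left of $xa$. Then $P\subset U$ and $xP\subset U'$. The images of $H_1(U)$ and $H_1(U')$ in $H$ intersect in $\Z[a]$, so $[b]=[xb]=\pm[a]$. The third boundary curve then has class $0$ or $\pm2[a]$, which is impossible for a nonseparating curve.
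\end{proof}

\begin{lem}\label{lem:dim}
Let $u$ be a positive power of $f$. Let $E$ be the group of all $x\in\I_g$ such that $xY=Y$ and $x|_Y$ commutes with $u|_Y$. Then the span $W$ of $\tau(E)$ has codimension at least $kg^2/2$ in $((\wedge^3H)/H)\otimes\Q$.
\end{lem}

\begin{proof}
Let $Z$ be the closure of $S\setminus Y$, with components $Z_i$. By (T1), the group $E$ is an extension of a virtually cyclic group by $\I(S,Z)$. So $\dim W$ exceeds the rank of $\tau(\I(S,Z))$ by at most $1$.

Since $Y$ is connected, $H_2(S)\to H_2(S,Z)$ is onto, and so $\bigoplus H_1(Z_i)$ injects into $H$. Write $x\in\I(S,Z)$ as a product of classes $x_i$ supported on $Z_i$. On $H$ we have $x-1=\sum(x_i-1)$, and $x_i-1$ takes values in $H_1(Z_i)$. Hence each $x_i$ lies in $\I_g$.

We claim that $\tau(x_i)$ is represented in $\wedge^3H_1(Z_i;\Q)$. The closure $Z_i'$ of $S\setminus Z_i$ is connected, and the mapping torus of $x_i$ contains $Z_i'\times S^1$. Apply (T3) with a fixed point in $Z_i'$. On $Z_i'\times S^1$, the extension of any class is pulled back from $Z_i'$. If $\xi\in H^1(S;\Q)$ vanishes on $H_1(Z_i)$, then its extension is supported in $Z_i'\times S^1$ and is pulled back from $H^1(Z_i',\partial Z_i')$. Every triple product involving $\xi$ therefore comes from $H^3(Z_i',\partial Z_i')=0$. This proves the claim.

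The numbers $b_i=\dim H_1(Z_i;\Q)=1+|\chi(Z_i)|$ satisfy $b_i\le2g-1-k$ and $\sum b_i\le2g$. Thus
$$\dim W\le1+\sum_i\binom{b_i}3\le1+\frac g3(2g-2)(2g-2-k).$$
The ambient dimension is $\frac g3(2g-1)(2g-2)-2g$. The codimension is therefore at least $\frac g3(2g-2)(k+1)-2g-1$, which is at least $kg^2/2$ for $g\ge5$.
\end{proof}

The last lemma is a coarse form of the fact that a finite tree has average degree less than $2$.

\begin{lem}\label{lem:tree}
Let $D\ge1$ be an integer and let $\varphi_1,\dots,\varphi_m:\Omega\to\Z$ be surjections. For $i\ne l$, let $P_{il}\subset\Z$ be an interval of diameter less than $D$. Suppose that for all $i\ne l$ and all $\mu\in\Omega$,
$$\varphi_i(\mu)\in P_{il}\quad\text{or}\quad\varphi_l(\mu)\in P_{li}.$$
Then the sets $F_i=\bigcup_{l\ne i}P_{il}$ satisfy $\sum_i|F_i|\le11Dm$.
\end{lem}

\begin{proof}
After translating, we may assume that all $\varphi_i$ vanish at a common point. Let $O_i=\{|\varphi_i|\ge D\}$. Suppose that $P_{il}\not\subset(-2D,2D)$. Then $P_{il}$ misses $[-D,D]$. It follows that $0\in P_{li}$, and so $O_l\subset\varphi_i^{-1}(P_{il})\subsetneq O_i$. We may therefore number the functions so that $P_{il}\subset(-2D,2D)$ whenever $i<l$. The nonempty sets $\Omega_i=\{|\varphi_i|\ge2D\}$ then satisfy
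$$\varphi_l(\Omega_i)\subset P_{li}\qquad(i<l).$$
Call $i$ a \textit{child} of $l$ if $l$ is the least index greater than $i$ with $\Omega_i\subset\Omega_l$.

Fix $l$, and suppose that $P_{li}\not\subset(-4D,4D)$. Then $i<l$. Let $i'$ be the largest index with $i\le i'<l$ and $\Omega_i\subset\Omega_{i'}$. Both $P_{li}$ and $P_{li'}$ contain $\varphi_l(\Omega_i)$, so they intersect, and $P_{li'}$ misses $(-2D,2D)$. Hence $\Omega_{i'}\subset\Omega_l$. By maximality, $i'$ is a child of $l$.

Thus $F_l$ is covered by $(-4D,4D)$ and the $D$-neighborhoods of the intervals $P_{li'}$, where $i'$ runs over the children of $l$. The first set has at most $8D$ elements and each of the others at most $3D$. Each index is a child of at most one index, so the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
There are three steps. In Step 1 we define a coordinate along an axis of $f$ in $\C(Y)$. In Step 2 we show that this coordinate and its translate by $x\in\I_g$ satisfy the alternative in Lemma~\ref{lem:tree}, unless $\tau(x)$ lies in one of at most $e^{Ck}$ cosets of $W$. In Step 3 we count words.

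\medskip
\textbf{Step 1.} (\textit{A coordinate along the axis})
Let $\ell_0$ be a universal constant, large enough for the estimates in Step 2. By Lemma~\ref{lem:short}, some positive power $u$ of $f$ has word length at most $Ck$ and satisfies $\ell_Y(u)\ge\ell_0$. Let $E$ and $W$ be as in Lemma~\ref{lem:dim}. Choose a vertex $o\in\C(Y)$ minimizing $\ell=d(o,uo)$, and note that $\ell\ge\ell_0$. The translates of a geodesic $[o,uo]$ under $\langle u\rangle$ form a path $L:\Z\to\C(Y)$ with $uL(t)=L(t+\ell)$. By minimality, every subpath of length $\ell$ is a geodesic. By (C1), $L$ is a quasi-geodesic with universal constants, which do not increase with $\ell_0$.

We use two standard properties of the nearest point projection $\pr_L$. It is coarsely Lipschitz. If $d(\pr_Lv,\pr_Lw)$ exceeds a universal constant, then the subpath of $L$ between these projections lies within $O(1)$ of any geodesic $[v,w]$, and
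\begin{equation}\label{eq:proj}
d(v,w)=d(v,L)+d(\pr_Lv,\pr_Lw)+d(w,L)+O(1).
\end{equation}

Let $\Omega$ be the set of pants decompositions of $S$. For $\mu\in\Omega$, the set $\pi_Y(\mu)$ is nonempty and has diameter $O(1)$. Let $t(\mu)$ be the least $t$ minimizing the distance from $L(t)$ to $\pi_Y(\mu)$, and put $\varphi(\mu)=\lfloor t(\mu)/\ell\rfloor$. Then
\begin{equation}\label{eq:shift}
\varphi(u\mu)=\varphi(\mu)+1.
\end{equation}
Given $D$, we call $x\in\I_g$ \textit{transverse} if there are intervals $P,P'$ of diameter less than $D$ such that every $\mu\in\Omega$ satisfies $\varphi(\mu)\in P$ or $\varphi(x^{-1}\mu)\in P'$. The inverse of a transverse element is transverse.

\medskip
\textbf{Step 2.} (\textit{Most elements are transverse})
We show that for a universal $D$, the elements that are not transverse have at most $e^{Ck}$ images under $\tau$ modulo $W$.

Suppose that $xY\ne Y$. By Lemma~\ref{lem:overlap} and (C2), every $\mu$ satisfies $d_Y(\mu,x\partial Y)\le B$ or $d_Y(x^{-1}\mu,x^{-1}\partial Y)\le B$. Since $\pr_L$ is coarsely Lipschitz, $x$ is transverse.

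Suppose now that $xY=Y$, and let $L'=xL$. Assume first that $\pr_L(L')$ and $\pr_{L'}(L)$ both have diameter at most $10\ell$. Let $w\in\C(Y)$. If $\pr_Lw$ is farther than $\ell$ from $\pr_L(L')$, then \eqref{eq:proj} gives $d(w,L')>d(w,L)$. If $\pr_{L'}w$ is farther than $\ell$ from $\pr_{L'}(L)$, we get the opposite inequality. So these two events exclude each other. Points of $L$ at distance $O(\ell)$ have parameters differing by $O(\ell)$. Hence $x$ is transverse for a universal $D$.

In the remaining case, a subpath of $L$ of length at least $9\ell$ lies within $O(1)$ of $L'$. Multiplying $x$ on the left by a power of $u$ does not change $\tau(x)$ modulo $W$. So we may assume that $o,uo,u^2o$ are within $O(1)$ of vertices $z_0,z_1,z_2$ of $L'$.

The element $v=xux^{-1}$ translates $L'$ along itself and moves each of its vertices by exactly $\ell$. Distances between three points taken in order on $L'$ are additive up to $O(1)$. Since $d(z_0,z_1)$ and $d(z_1,z_2)$ equal $\ell+O(1)$, the point $z_1$ is within $O(1)$ of $v^{\varepsilon}z_0$ and $z_2$ is within $O(1)$ of $v^{\varepsilon'}z_1$, for some signs $\varepsilon,\varepsilon'$. The signs agree because $d(o,u^2o)\ge2\ell_0$. Therefore $u^{-1}v^\varepsilon$ moves both $o$ and $uo$ by at most a universal constant $r$, which is independent of $\ell_0$.

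We choose $\ell_0$ to be at least the constant $R$ that (C3) associates with $r$. Then $(xux^{-1})|_Y$ takes at most $2K^k$ values. Each value determines the coset $xE$, and hence $\tau(x)$ modulo $W$. This completes Step 2.

\medskip
\textbf{Step 3.} (\textit{Counting words})
By Lemma~\ref{lem:dim} and the hypothesis on $\Gamma$, there are $a_1,\dots,a_d\in A$, with $d\ge kg^2/2$, whose images under $\tau$ are linearly independent modulo $W$. Put $\lambda=\lceil\log g\rceil$ and $j=k\lambda$. The products $a_{i_1}\cdots a_{i_j}$ with $i_1<\dots<i_j$ have distinct images modulo $W$. By Step 2, for each such product $x$ there are at most $e^{Ck}$ products $x'$ for which $x^{-1}x'$ is not transverse. A greedy choice gives products $x_1,\dots,x_m$ such that $x_i^{-1}x_l$ is transverse for all $i\ne l$, and
$$m\ge e^{-Ck}\binom dj\ge e^{-Ck}\Bigl(\frac{g^2}{2\lambda}\Bigr)^j.$$

Lemma~\ref{lem:tree} applies to the functions $\varphi_i(\mu)=\varphi(x_i^{-1}\mu)$. So the set $J$ of indices with $|F_i|\le22D$ has at least $m/2$ elements. By the definition of $F_i$, the sets
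$$U_i=\{\mu\in\Omega:\varphi_i(\mu)\notin F_i\}$$
are pairwise disjoint. For $i\in J$ and $\mu\in\Omega$, equation \eqref{eq:shift} allows us to choose $s\in\{0,\dots,22D\}$ with $x_iu^s\mu\in U_i$. The point $x_iu^s\mu$ determines $i$, and it determines $\mu$ up to $22D+1$ possibilities. Hence, for a fixed $\mu_0\in\Omega$ and all $n$,
$$|B_A(n+j+Ck)\,\mu_0|\ \ge\ \frac m{2(22D+1)}\,|B_A(n)\,\mu_0|.$$
Iterating this, and using $\log(g^2/2\lambda)\le2\lambda$, we obtain
$$\log\omega(\Gamma,A)\ \ge\ \frac{\lambda\log(g^2/2\lambda)-C}{\lambda+C}\ \ge\ \log\frac{g^2}{2\lambda}-3C.$$
This is the required estimate.
\end{proof}

\section{Proof of Theorem~\ref{thm:sparse}}

Each $\I_g$ is finitely generated, so we may assume $g\ge9$. Let $V\subset S$ be a subsurface of genus $3$ with connected boundary. Let $X$ and $Z$ be disjoint one-holed tori in the interior of $V$, and let $\Sigma$ be the closure of $S\setminus X$. In this section $\tau$ denotes the homomorphism $\I(S,\Sigma)\to\wedge^3H_1(\Sigma;\Z)$ of (T2).

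A \textit{band system} is a collection of disjoint bands $B_1,\dots,B_{2g-6}$ attached to $\partial V$ such that the complement of $V\cup\bigcup B_i$ is a disk. No condition is imposed on the cyclic order of their ends. Given a band system, put $V_{ij}=V\cup B_i\cup B_j$ for $i\le j$, and let $G$ be the group generated by all $\I(S,V_{ij})$.

\begin{prop}\label{prop:gen}
Let $T$ be any subset of $\I(S,\Sigma)$ such that $\tau(T)$ generates $\wedge^3H_1(\Sigma;\Z)$. Then $G\cup T$ generates $\I_g$.
\end{prop}

\begin{proof}
We show that $G$ contains the handle pushes, then the Torelli elements obtained by pushing the two sides of a curve in $X$, and finally all separating twists in $\Sigma$.

\medskip
\textbf{Step 1.} (\textit{Pushing handles})
Replace $X$ by a disk and push this disk around the resulting closed surface. This defines a subgroup of $\I(S,\Sigma)$, whose elements we call the pushes of $X$. It is generated by $T_{\partial X}$ and the pushes along any set of loops generating the fundamental group. We can take each of these loops to lie in some $V_{ii}$. So $G$ contains all pushes of $X$, and likewise all pushes of $Z$.

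The group $\Mod(S,V)$ normalizes $G$. Thus $\widehat G=G\cdot\Mod(S,V)$ is a group, and $\widehat G\cap\I_g=G$ because $\I(S,V)\le G$.

\medskip
\textbf{Step 2.} (\textit{Pushing the sides of a curve})
Let $\alpha\subset X$ be any nonseparating curve. Cut $S$ along $\alpha$ and collapse the two boundary circles to points $p,q$. We obtain a closed surface $S'$ in which $X$ has become a disk containing $p$ and $q$. Let $V'$ be the image of $V$. The stabilizer of the oriented curve $\alpha$ maps onto the group $\Mod(S',p,q)$ of classes fixing $p$ and $q$, with kernel $\langle T_\alpha\rangle$. Let $G'$ be the image of the stabilizer in $\widehat G$. Since $T_\alpha\in\widehat G$, every lift of an element of $G'$ lies in $\widehat G$.

The kernel of $\Mod(S',p,q)\to\Mod(S')$ is the pure braid group $P$ on two strands. Let $K_\alpha$ be the group of elements of $(\I_g)_\alpha$ whose image lies in $P$. We claim that
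\begin{equation}\label{eq:K}
K_\alpha\le G.
\end{equation}

Put $\Pi=\pi_1(S')$, and let $\rho:P\to\Pi\times\Pi$ record the loops traced by $p$ and $q$. A lift of a braid with strands $\gamma_p,\gamma_q$ changes the class of a curve $c\subset S\setminus\alpha$ by $\pm\langle c,\gamma_p-\gamma_q\rangle[\alpha]$. A symplectic automorphism fixing $[\alpha]^\perp$ pointwise is induced by a power of $T_\alpha$. So a braid has a lift in $\I_g$ if and only if its strands are homologous. We must show that all such braids lie in $G'$.

We first prove that $\ker\rho\le G'$. Let $F=\pi_1(S'\setminus q,\,p)$, a normal subgroup of $\Mod(S',p,q)$. Then $\ker\rho$ is the normal closure in $F$ of a loop $\zeta$ around $q$. Join $p$ to $\partial Z$ by an embedded arc in $V'\setminus q$. Let $Z^+$ be a regular neighborhood of the union of this arc with $Z$, and put $F_Z=\pi_1(Z^+,p)\le F$. Since $Z^+\subset V'$, we have $F_Z\le G'$.

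Let $\mathcal H$ be the group of pushes of $Z$ along loops avoiding $p$ and $q$. By Step 1, $\mathcal H\le G'$. So the subgroup $M\le F$ generated by the $\mathcal H$-conjugates of $F_Z$ lies in $G'$.

We check that $M$ is normal in $F$. Let $\mathcal B$ be the group obtained by moving both $p$ and $Z$ in the complement of $q$. It consists of the classes supported outside $Z$ that become trivial when $Z$ is replaced by a disk and $p$ is forgotten. The subgroup $\mathcal H$ is normal in $\mathcal B$, and $\mathcal B/\mathcal H$ records the loop traced by $p$ once $Z$ is replaced by a disk. Hence the group $\mathcal H^+$ of pushes of $Z^+$ in the complement of $q$ surjects onto $\mathcal B/\mathcal H$. This group is supported outside $Z^+$, so it commutes with $F_Z$. It follows that $\mathcal B=\mathcal H\mathcal H^+$ normalizes $M$. By van Kampen's theorem, $F$ is generated by $F_Z\le M$ and by the loops avoiding $Z$, which lie in $\mathcal B$. So $M$ is normal in $F$.

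Take a nonseparating simple loop $a\in F_Z$. Let $b\in G'$ be the push of $q$ along a simple loop in $V'\setminus p$ that crosses $a$ once. Both $M$ and $bMb^{-1}$ are normal subgroups of $F$ contained in $G'$. The push inserts one loop around $q$ into $a$, so $bab^{-1}a^{-1}$ is conjugate in $F$ to $\zeta^{\pm1}$. Therefore $\ker\rho\le(bMb^{-1})M\le G'$.

Now choose generators $\gamma_s$ of $\Pi$, based at $p$ and avoiding $q$, each lying in the image of some $V_{ii}$. The push of $p$ along $[\gamma_s,\gamma_t]$ has a lift in some $\I(S,V_{ij})$. So $\rho(P\cap G')$ contains all $([\gamma_s,\gamma_t],1)$. It also contains the diagonal of $\Pi\times\Pi$, which is the image of the pushes of $X$. Conjugating by the diagonal, we see that it contains $[\Pi,\Pi]\times1$, and hence all pairs of homologous loops. This proves \eqref{eq:K}.

\medskip
\textbf{Step 3.} (\textit{Separating twists})
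Let $\delta\subset\Sigma$ be an essential separating curve. We show that $T_\delta\in G$. By Step 1 we may assume that $\delta$ is not parallel to $\partial X$. Joining $\delta$ to $\partial X$ by an arc gives a two-holed torus $X^+\supset X$ with boundary $\delta\cup\delta'$. In it, $X$ is isotopic to the complement of an arc $\eta$ from $\delta$ to $\delta'$. Identify $X^+$ with $\R^2/\Z^2$ minus two very small round disks, bounded by $\delta$ and $\delta'$ and centered at $(0,0)$ and $(\frac1{10},\frac2{10})$, so that $\eta$ is the short straight segment between them.

Let $w_1=(1,0)$, $w_2=(0,1)$ and $w_3=(-1,-1)$. Let $b_i$ be the class obtained by translating the first disk along $w_i$ without rotating it. The three vectors bound a triangle that does not contain the second disk. So the product of $b_1,b_2,b_3$, in a suitable order, is trivial. Up to a common choice of sign, $b_i=T_{l_i}T_{r_i}^{-1}$, where $l_i$ and $r_i$ are closed geodesics just to the left and right of the track of the disk.

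The curves $l_i,r_i,\delta$ bound a pair of pants. One of $l_i,r_i$ misses $\eta$, and is therefore isotopic to a nonseparating curve $\alpha_i\subset X$. Call the other one $\alpha_i'$. After we cut along $\alpha_i$ and cap off, $\alpha_i'$ becomes isotopic to $\delta$. Hence
$$T_{\alpha_i'}T_{\alpha_i}^{-1}T_\delta^{-1}\in K_{\alpha_i}\le G.$$
The segment $\eta$ points to the left of $w_1$ and to the right of $w_2$ and $w_3$. So $G$ contains $b_1T_\delta^{-1}$, $b_2T_\delta$ and $b_3T_\delta$. Since $T_\delta$ commutes with each $b_i$, multiplying these three elements gives $T_\delta\in G$.

\medskip
By Step 3 and (T2), the group generated by $G\cup T$ contains $\I(S,\Sigma)$. The group $\I(S,\Sigma)$ surjects onto the Torelli group of $S'$, so $(\I_g)_\alpha=K_\alpha\cdot\I(S,\Sigma)$ for each nonseparating $\alpha\subset X$. The proposition now follows from \eqref{eq:K} and (T4).
\end{proof}

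The next lemma lets us choose the elements of $T$ with small supports.

\begin{lem}\label{lem:wedge}
Let $Y\subset\Sigma$ be a connected subsurface of genus at least $2$, and let $H_Y$ be the image of $H_1(Y;\Z)$ in $H_1(\Sigma;\Z)$. Then $\tau(\I(S,Y))$ contains $a\wedge b\wedge c$ for all $a,b,c\in H_Y$.
\end{lem}

\begin{proof}
Choose $Y_0\subset Y$ of the same genus and with connected boundary. Then $H_Y=H_0\oplus H_\partial$, where $H_0=H_1(Y_0)$ and $H_\partial$ is spanned by the classes of the components of $\partial Y$. By (T2), the group $\tau(\I(S,Y))$ contains $\wedge^3H_0$ and is invariant under $\Mod(S,Y)$.

Fix a geometric symplectic basis of $H_0$. Let $e$ be a basis curve, and let $\bar e$ be its band sum with a component $d$ of $\partial Y$. Then $T_{\bar e}T_e^{-1}$ acts on $H_Y$ by $v\mapsto v\pm\langle e,v\rangle d$. These maps generate all automorphisms that fix $H_\partial$ and add an arbitrary element of $H_\partial$ to each basis vector. So $\tau(\I(S,Y))$ contains
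$$(e_1+d_1)\wedge(e_2+d_2)\wedge(e_3+d_3)$$
for any three distinct basis vectors $e_i$ and any $d_i\in H_\partial$. Setting some of the $d_i$ equal to zero and taking differences, we get $e_1\wedge e_2\wedge d_3$, $e_1\wedge d_2\wedge d_3$ and $d_1\wedge d_2\wedge d_3$. Together with $\wedge^3H_0$, these generate all the required elements.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
We divide $S$ into about $g$ cells. We then find generators, each supported on $O(\log g)$ cells, such that each cell is used by $O(g^2\log g)$ generators. Step 1 constructs the cells, and Steps 2 and 3 treat the two parts of the generating set in Proposition~\ref{prop:gen}.

\medskip
\textbf{Step 1.} (\textit{A graph with short cycles and short routes})
Put $N=g-4$. Let $\Delta$ be the graph with vertex set $\Z/N$ and, for each $x$, an edge $e_x$ from $x$ to $x+1$ and an edge $d_x$ from $x$ to $2x$. This is a variant of the graph behind the random walk of Chung, Diaconis and Graham \cite{CDG87}. Its degrees are at most $5$ and its first Betti number is $N+1$. Consider the cycles
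$$c_x=e_x+d_{x+1}-e_{2x+1}-e_{2x}-d_x.$$
Using them and the loop $d_0$, we can remove all edges $d_x$ from any cycle. What remains is a multiple of $\sum e_x=-\sum c_x$. So $d_0$ and the $c_x$ generate $H_1(\Delta;\Z)$, and hence form a basis.

We fix a route between any two vertices $x,y\in\{0,\dots,N-1\}$. Let $m=\lceil\log_2N\rceil$, and let $n=2^mx+r$, where $0\le r<N$ is chosen so that $n\equiv y\pmod N$. The integers $v_t=\lfloor n/2^{m-t}\rfloor$ satisfy $v_0=x$, $v_m=n$ and $v_{t+1}\in\{2v_t,2v_t+1\}$. Modulo $N$ they determine a path of length at most $2m$ from $x$ to $y$.

The number $n$ lies in $[0,2^mN)$ and determines $(x,y)$. For fixed $t$ and $v$, exactly $2^m<2N$ integers in this interval have $v_t\equiv v$. If a route passes through $v$, then some $v_t$ is congruent to $v$ or $v+1$. Hence each vertex lies on $O(N\log N)$ routes.

For each vertex $v\ne0$, take a sphere $Q_v$ with $\deg v$ holes. Let $Q_0$ have genus $3$ and $\deg 0$ holes. Gluing these \textit{cells} along the edges of $\Delta$ gives a closed surface of genus $N+4$, which we identify with $S$. We place $V$ in the interior of $Q_0$. For a set $U$ of vertices, put $\Sigma(U)=\Sigma\cap\bigcup_{v\in U}Q_v$.

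\medskip
\textbf{Step 2.} (\textit{Generators for the image of $\tau$})
Let
$$U_x=\{x,\,x+1,\,x+2\}\cup\{2x,\,2x+1,\dots,2x+4\}.$$
This set spans a connected subgraph containing $c_x$ and $c_{x+1}$. So $\Sigma(U_x)$ is connected and has genus at least $2$. Each vertex lies in $O(1)$ of the sets $U_x$.

Let $E_x\subset H_1(\Sigma;\Z)$ consist of the classes of the gluing circles of $e_x$ and $d_x$, and of a lift of $c_x$ to $\Sigma(U_x)$. For $x=0$, add a lift of $d_0$ to $\Sigma(U_0)$ and four classes forming a symplectic basis for the two handles of $V\setminus X$. Then $|E_x|\le8$, and $E_x$ is carried by $\Sigma(U_x)$. By the Mayer--Vietoris sequence, $\bigcup E_x$ generates $H_1(\Sigma;\Z)$.

For each triple $(x,y,z)$, let $U_{xyz}$ be the union of $U_x,U_y,U_z$ and the routes from $x$ to $y$ and from $x$ to $z$. For each $(a,b,c)\in E_x\times E_y\times E_z$, Lemma~\ref{lem:wedge} gives an element of $\I(S,\Sigma(U_{xyz}))$ with image $a\wedge b\wedge c$. Let $T$ be the set of these $O(N^3)$ elements. Then $\tau(T)$ generates $\wedge^3H_1(\Sigma;\Z)$. Each $U_{xyz}$ has $O(\log N)$ vertices. By Step 1, each vertex belongs to $U_{xyz}$ for $O(N^2\log N)$ triples.

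\medskip
\textbf{Step 3.} (\textit{A system of short bands})
Collapse $V$ to a point $*$. Triangulate the resulting surface so that $*$ is a vertex and each cell is a subcomplex with $O(1)$ triangles. The $1$-skeleton has diameter $O(\log N)$. Take a spanning tree of shortest paths from $*$, and then a spanning tree of the dual graph disjoint from it (a tree--cotree decomposition \cite{Epp03}). There remain $2g-6$ edges, whose union with the first tree cuts the surface into a disk. Each of them determines a loop of length $O(\log N)$ based at $*$. Drawing these loops parallel to each other along the tree makes them disjoint away from $*$. We obtain a band system in which each band meets $O(\log N)$ cells.

Each $V_{ij}$ has at most three boundary components. Suppose that a union of $V$ and some bands has disconnected boundary. Then one of the remaining bands joins two different boundary components, since otherwise the boundary would still be disconnected after all bands were attached. So $V_{ij}$ lies in a union $\widetilde V_{ij}$ of $V$ and at most four bands that has connected boundary. Its genus is between $3$ and $5$, so $\I(S,\widetilde V_{ij})$ is generated by $O(1)$ elements by (T2). Let $T'$ be the union of these generating sets. It has $O(N^2)$ elements, each supported on $O(\log N)$ cells, and it generates a subgroup of $\I_g$ containing $G$.

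\medskip
By Proposition~\ref{prop:gen}, the set $T\cup T'$ generates $\I_g$. Each of its elements is supported on $O(\log N)$ cells, and each cell is used by $O(N^2\log N)$ elements. Elements supported on disjoint sets of cells commute. So each generator commutes with all but $O(N^2\log^2N)$ of the others.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor}}

We need a standard estimate, based on the normal form of Cartier and Foata \cite{CF69}; compare \cite{RT16}.

\begin{lem}\label{lem:foata}
Let $A$ be a finite generating set of a group $\Gamma$. If each element of $A$ commutes with all but at most $D$ elements of $A$, then $\omega(\Gamma,A)\le2e(D+1)$.
\end{lem}

\begin{proof}
Call two letters of $A\cup A^{-1}$ \textit{dependent} if they are equal or do not commute. Each letter is dependent on at most $D'=2(D+1)$ letters. In a word of length $n$, define the height of an occurrence of a letter to be $1$ more than the largest height of an earlier dependent occurrence, or $1$ if there is none. The letters of height $t$ are distinct and commute. Let $L_t$ be the set that they form. Sorting by height does not change the group element, so the sets $L_t$ determine it.

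The set $L_1$ is chosen from at most $2|A|$ letters. The set $L_{t+1}$ is chosen from a list of at most $D'|L_t|$ letters determined by $L_t$. So the whole sequence is encoded by a binary string of length $2|A|+D'n$ with $n$ ones. The number of such strings is at most $\bigl(e(D'+2|A|/n)\bigr)^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:lower} with $\Gamma=\I_g$ gives the lower bound. By Lemma~\ref{lem:foata}, the generating set of Theorem~\ref{thm:sparse} has growth rate $O(g^2\log^2g)$, which gives the upper bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (1) follows from Theorem~\ref{thm:lower} and Lemma~\ref{lem:foata}, since $\I_g$ is not abelian.

For (2), the surjection $\I_{g,1}\to\I_g$ gives $\ent(\I_{g,1})\ge\ent(\I_g)$. For the upper bound, remove a small disk from $X$. Lift each element of $T\cup T'$ to an element of $\I_{g,1}$ supported on the same cells. The kernel of $\I_{g,1}\to\I_g$ is generated by the boundary twist and $2g$ pushes of the disk along loops that each lie in some $V_{ii}$. These $2g+1$ elements are also supported on $O(\log g)$ cells. Adding them does not affect the count at the end of the proof of Theorem~\ref{thm:sparse}, and Lemma~\ref{lem:foata} applies as before.
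\end{proof}

\begin{thebibliography}{HPW15}

\bibitem[AAS07]{AAS07}
J.~W. Anderson, J.~Aramayona, and K.~J. Shackleton.
Uniformly exponential growth and mapping class groups of surfaces.
In {\em In the tradition of Ahlfors--Bers, IV}, Contemp. Math. 432, 2007.

\bibitem[AL06]{AL06}
G.~N. Arzhantseva and I.~G. Lysenok.
A lower bound on the growth of word hyperbolic groups.
{\em J. London Math. Soc. (2)}, 73:109--125, 2006.

\bibitem[Beh06]{Beh06}
J.~Behrstock.
Asymptotic geometry of the mapping class group and Teichm\"uller space.
{\em Geom. Topol.}, 10:1523--1578, 2006.

\bibitem[BH95]{BH95}
M.~Bestvina and M.~Handel.
Train-tracks for surface homeomorphisms.
{\em Topology}, 34:109--140, 1995.

\bibitem[BS20]{BS20}
H.~Baik and H.~Shin.
Minimal asymptotic translation lengths of Torelli groups and pure braid groups on the curve graph.
{\em Int. Math. Res. Not.}, 2020. arXiv:1802.04507.

\bibitem[CDG87]{CDG87}
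F.~R.~K. Chung, P.~Diaconis, and R.~L. Graham.
Random walks arising in random number generation.
{\em Ann. Probab.}, 15:1148--1165, 1987.

\bibitem[CF69]{CF69}
P.~Cartier and D.~Foata.
{\em Probl\`emes combinatoires de commutation et r\'earrangements}.
Lecture Notes in Math. 85, Springer, 1969.

\bibitem[EMO05]{EMO05}
A.~Eskin, S.~Mozes, and H.~Oh.
On uniform exponential growth for linear groups.
{\em Invent. Math.}, 160:1--30, 2005.

\bibitem[Epp03]{Epp03}
D.~Eppstein.
Dynamic generators of topologically embedded graphs.
In {\em Proc. 14th ACM--SIAM Symposium on Discrete Algorithms}, 599--608, 2003.

\bibitem[Far06]{Far06}
B.~Farb.
Some problems on mapping class groups and moduli space.
In {\em Problems on mapping class groups and related topics}, Proc. Sympos. Pure Math. 74, 11--55, 2006. arXiv:math/0606432.

\bibitem[FM12]{FM12}
B.~Farb and D.~Margalit.
{\em A primer on mapping class groups}.
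Princeton University Press, 2012.

\bibitem[FS23]{FS23}
K.~Fujiwara and Z.~Sela.
The rates of growth in a hyperbolic group.
{\em Invent. Math.}, 233:1427--1470, 2023.

\bibitem[GT11]{GT11}
V.~Gadre and C.-Y. Tsai.
Minimal pseudo-Anosov translation lengths on the complex of curves.
{\em Geom. Topol.}, 15:1297--1312, 2011.

\bibitem[HPW15]{HPW15}
S.~Hensel, P.~Przytycki, and R.~C.~H. Webb.
1-slim triangles and uniform hyperbolicity for arc graphs and curve graphs.
{\em J. Eur. Math. Soc.}, 17:755--762, 2015.

\bibitem[Iva92]{Iva92}
N.~V. Ivanov.
{\em Subgroups of Teichm\"uller modular groups}.
Transl. Math. Monogr. 115, Amer. Math. Soc., 1992.

\bibitem[Joh80]{Joh80}
D.~Johnson.
An abelian quotient of the mapping class group $\mathcal I_g$.
{\em Math. Ann.}, 249:225--242, 1980.

\bibitem[Joh83a]{Joh83a}
D.~Johnson.
The structure of the Torelli group I: A finite set of generators for $\mathcal I$.
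{\em Ann. of Math. (2)}, 118:423--442, 1983.

\bibitem[Joh83b]{Joh83b}
D.~Johnson.
A survey of the Torelli group.
In {\em Low-dimensional topology}, Contemp. Math. 20, 165--179, 1983.

\bibitem[Joh85]{Joh85}
D.~Johnson.
The structure of the Torelli group II: A characterization of the group generated by twists on bounding curves.
{\em Topology}, 24:113--126, 1985.

\bibitem[Ker]{Ker}
A.~Kerr.
Product set growth in virtual subgroups of mapping class groups.
arXiv:2103.12643.

\bibitem[Man10]{Man10}
J.~Mangahas.
Uniform uniform exponential growth of subgroups of the mapping class group.
{\em Geom. Funct. Anal.}, 19:1468--1480, 2010.

\bibitem[Man13]{Man13}
J.~Mangahas.
A recipe for short-word pseudo-Anosovs.
{\em Amer. J. Math.}, 135:1087--1116, 2013.

\bibitem[MM99]{MM99}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves I: Hyperbolicity.
{\em Invent. Math.}, 138:103--149, 1999.

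\bibitem[MM00]{MM00}
H.~A. Masur and Y.~N. Minsky.
Geometry of the complex of curves II: Hierarchical structure.
{\em Geom. Funct. Anal.}, 10:902--974, 2000.

\bibitem[Put12]{Put12}
A.~Putman.
Small generating sets for the Torelli group.
{\em Geom. Topol.}, 16:111--125, 2012.

\bibitem[RT16]{RT16}
K.~Rafi and J.~Tao.
Uniform growth rate.
{\em Proc. Amer. Math. Soc.}, 144, 2016. arXiv:1407.6701.

\bibitem[Web15]{Web15}
R.~C.~H. Webb.
Combinatorics of tight geodesics and stable lengths.
{\em Trans. Amer. Math. Soc.}, 367:7323--7342, 2015.

\end{thebibliography}

\end{document}
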